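# A Short Proof of the Equivalence of Exact and ∞-Rényi Common Informations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Tan proved that for every source on a finite alphabet, the exact and ∞-Rényi common informations are equal and are given by a multi-letter optimal transport formula. They deduced that for doubly symmetric binary sources, both exceed Wyner's common information. We give a short, self-contained proof of these results. The method is to replace the couplings in their formula by the dual objects, which are rank-one matrices lying entrywise below the source distribution. Achievability then needs only the weak law of large numbers and one exponential moment. A telescoping product of such matrices gives a matching single-letter converse. This recovers Yu's recent single-letter formula and shows that it also holds under the normalized ∞-Rényi divergence.

## I. Introduction

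Two terminals that cannot communicate must output sequences $X^n$ and $Y^n$ with joint law $\pi^n$. How long a random seed do they have to share? Wyner [1] allowed an error that vanishes in normalized relative entropy, and found the optimal rate to be

$$C_{\rm Wyner}(\pi)=\min_{X-W-Y,\ P_{XY}=\pi} I(XY;W).$$

Kumar, Li, and El Gamal [2] allowed no error but let the seed have variable length. They asked whether the resulting rate, the exact common information $T_{\rm Exact}(\pi)$, can exceed Wyner's. Yu and Tan [3] kept the length fixed and measured the error by Rényi divergences. The rate for order $\infty$ is denoted by $T_\infty(\pi)$.

The main theorem of Yu and Tan [4] (see also [5]) states that on finite alphabets

$$T_{\rm Exact}(\pi)=T_\infty(\pi)=\lim_{n\to\infty}\tfrac1n\Gamma(\pi^n),$$

where $\Gamma$ involves a maximization over couplings. They also derived single-letter bounds, showed that these meet for doubly symmetric binary sources (DSBSes), and so answered the question of [2] affirmatively.

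Two recent papers of Yu improve the converse side. In [6, Prop. 1], the multi-letter converse is obtained from one pointwise inequality, by an argument that is written for Gaussian sources but applies equally to finite ones. In [7], an opposite-order coupling shows that $\Gamma$ is additive. Combined with the theorem of [4], which [7] quotes, this gives $T_{\rm Exact}=\Gamma$.

To our knowledge, the shortest existing proof of the main theorem therefore has three parts: the splitting argument of [2], the converse of [6], and the distributed Rényi-covering lemma of [4]. The first two take a few lines each, so nearly all the work lies in the third. Its proof uses two nested families of strongly typical sets, a uniform conditional typicality estimate from [3], a perturbed optimization over joint types, a compactness argument that removes the perturbation, and Bernstein's inequality.

### A. Main Contributions

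- We prove the main theorem of [4] without any of the five ingredients just listed. A rank-one matrix below $\pi$ bounds the information density by a sum of two terms, one visible to each terminal. Each terminal then applies a single scalar threshold. The complete proof consists of Lemma 1 and Appendix A.
- We prove a tight single-letter converse by a telescoping product. Both [4] and [7] construct a new coupling of the two output sequences and verify its marginals, whereas we work only with the distribution of the code itself. The single-letter bounds and the DSBS formula of [4] follow, as does the formula of [7].

Several ideas are borrowed. The plan of truncating, sampling a codebook, and filling in the remainder comes from [2], [4] and Vellambi and Kliewer [8]. Thresholds on information densities are standard in resolvability [9], and Lemma 2 is a standard Chernoff sampling argument (compare [10]). A footnote in [4] observes that Kantorovich duality can be used to bound the transport term. Rank-one matrices below a given matrix also appear in bounds on nonnegative rank [11]. The auxiliary variable in Appendix B is the one in [7], and the telescoping product is a dual counterpart of the coupling constructed there. Our contribution is to carry out both the code construction and the single-letterization on the dual side.

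### B. Notations

The alphabets $\mathcal X$ and $\mathcal Y$ are finite. The distribution $\pi$ on $\mathcal X\times\mathcal Y$ may have zeros, and $\pi_{\min}$ is its smallest positive value. Logarithms are natural, and $H_2$ is the binary entropy function. We write $x^i=(x_1,\dots,x_i)$ and $y_i^n=(y_i,\dots,y_n)$. The set of couplings of $P_X$ and $P_Y$ is $C(P_X,P_Y)$. Inequalities between distributions are pointwise, and

$$D_\infty(P\|Q):=\log\inf\{c: P\le cQ\}.$$

A *Markov triple* $(W,X,Y)$ is one in which $W$ takes countably many values and $X,Y$ are conditionally independent given $W$. It is a *decomposition* of $\pi$ if also $P_{XY}=\pi$. We condition only on values of positive probability.

## II. Problem Formulations

### A. Rényi Common Information

**Definition 1.** A *fixed-length $(n,R)$-code* is a Markov triple $(V,X^n,Y^n)$ with $V$ uniform on a set of at most $e^{nR}$ elements. The *∞-Rényi common information* $T_\infty(\pi)$ is the infimum of the rates $R$ for which a sequence of such codes satisfies $D_\infty(P_{X^nY^n}\|\pi^n)\to0$. The *normalized* version $\widetilde T_\infty(\pi)$ asks only that $\frac1nD_\infty(P_{X^nY^n}\|\pi^n)\to0$.

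Clearly $\widetilde T_\infty(\pi)\le T_\infty(\pi)$.

### B. Exact Common Information

**Definition 2.** An *exact code* is a decomposition $(V,X^n,Y^n)$ of $\pi^n$ together with a prefix-free encoding of $V$. The *exact common information* $T_{\rm Exact}(\pi)$ is the least asymptotic expected length of such codes, in nats per symbol.

An optimal prefix-free encoding has expected length within one bit of $H(V)$. Hence, as noted in [2],

$$T_{\rm Exact}(\pi)=\lim_{n\to\infty}\tfrac1nG(\pi^n),\tag{1}$$

where $G(\pi)$ is the infimum of $H(W)$ over decompositions of $\pi$. The limit exists because $G(\pi^n)$ is subadditive in $n$.

## III. Main Results for Sources with Finite Alphabets

### A. Equivalence and Multi-letter Characterization

Following [4], define the maximal cross-entropy

$$\mathcal H(P_X,P_Y\|\pi):=\max_{Q\in C(P_X,P_Y)}\mathbb E_Q\log\frac1{\pi(X,Y)}\in[0,\infty].$$

The *cost* of a Markov triple is

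$$\gamma_\pi(W,X,Y):=\sum_wP(w)\,\mathcal H(P_{X|W=w},P_{Y|W=w}\|\pi)-H(X|W)-H(Y|W),$$

and $\Gamma(\pi)$ is the infimum of the cost over all decompositions of $\pi$. By Carathéodory's theorem, finite or general alphabets for $W$ give the same value, but we do not need this.

The product coupling shows that a decomposition costs at least $I(XY;W)$, and the choice $W=(X,Y)$ costs $H(\pi)$. Thus

$$0\le C_{\rm Wyner}(\pi)\le\Gamma(\pi)\le H(\pi).\tag{2}$$

The following is [4, Thm. 1]. We prove it in Appendix A.

**Theorem 1 (Equivalence).** *For every distribution $\pi$ on a finite alphabet,*

$$T_{\rm Exact}(\pi)=T_\infty(\pi)=\lim_{n\to\infty}\tfrac1n\Gamma(\pi^n).$$

The proof rests on one notion.

**Definition 3.** A *minorant* of $\pi$ is a pair of functions $f:\mathcal X\to[0,\infty)$ and $g:\mathcal Y\to[0,\infty)$ such that $f(x)g(y)\le\pi(x,y)$ for all $x,y$.

**Lemma 1 (Dual Form).** *For all $P_X,P_Y$ and every minorant $(f,g)$ of $\pi$,*

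$$\mathcal H(P_X,P_Y\|\pi)\le\mathbb E_{P_X}\log\frac1{f(X)}+\mathbb E_{P_Y}\log\frac1{g(Y)}.\tag{3}$$

*Equality holds for some minorant with $f\le1$ and $g\le1$.*

*Proof.* To get (3), average $\log\frac1\pi\le\log\frac1f+\log\frac1g$ over any coupling.

If $\mathcal H=\infty$, then $f=g=0$ gives equality. Otherwise, the product coupling shows that $c:=\log\frac1\pi\ge0$ is finite on $A\times B$, where $A,B$ are the supports of $P_X,P_Y$. Linear programming duality [12, Ch. 7] states that for a real function $c$ on the finite set $A\times B$,

$$\max_{Q\in C(P_X,P_Y)}\mathbb E_Q\,c=\min\big\{\mathbb E_{P_X}\varphi+\mathbb E_{P_Y}\psi:\ \varphi(x)+\psi(y)\ge c(x,y)\text{ on }A\times B\big\}.$$

Take an optimal pair and move a constant from $\varphi$ to $\psi$ so that $\min\varphi=0$. Then $\psi\ge0$. Set $f=e^{-\varphi}$ on $A$ and $g=e^{-\psi}$ on $B$, and extend both by zero. ∎

To see why minorants help, recall that soft covering proofs discard the outcomes on which the ratio $P(x^n|w^n)P(y^n|w^n)/\pi^n(x^n,y^n)$ is too large. Under $D_\infty$ the code must never produce these outcomes, yet neither terminal can evaluate the ratio. Minorants $(f_w,g_w)$ give

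$$\frac{P(x|w)P(y|w)}{\pi(x,y)}\le\frac{P(x|w)}{f_w(x)}\cdot\frac{P(y|w)}{g_w(y)},$$

and each terminal can control its own factor. By Lemma 1, the cost of a decomposition is exactly the least possible expected logarithm of the right side.

*Remark 1.* Duality serves only to express the answer in the form used in [4]. If $\mathcal H$ is instead defined as the minimum of the right side of (3), then Appendices A and B prove $\widetilde T_\infty=T_\infty=T_{\rm Exact}$ without it.

### B. Single-letter Characterization

The next theorem is proved in Appendix B.

**Theorem 2 (Single-letter Formula).** *For every distribution $\pi$ on a finite alphabet,*

$$\widetilde T_\infty(\pi)=T_\infty(\pi)=T_{\rm Exact}(\pi)=\Gamma(\pi).$$

*Remark 2.* The last equality is due to Yu [7]. We have not seen the first stated for general $\pi$, although the coupling of [7] would also yield it.

*Remark 3.* Theorem 2 contains [4, Thm. 2], which places the three rates between $\max\{\Gamma^{\rm LB}(\pi),C_{\rm Wyner}(\pi)\}$ and $\Gamma(\pi)$. Here $\Gamma^{\rm LB}$ is defined like $\Gamma$, with the sum over $w$ replaced by

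$$\inf_{Q\in C(P_W,P_W)}\sum_{w,w'}Q(w,w')\,\mathcal H(P_{X|W=w},P_{Y|W=w'}\|\pi).$$

Indeed, the diagonal coupling gives $\Gamma^{\rm LB}\le\Gamma$, and (2) gives $C_{\rm Wyner}\le\Gamma$.

### C. Doubly Symmetric Binary Sources

The DSBS with parameter $p\in(0,\frac12)$ has $\pi(0,0)=\pi(1,1)=\frac{1-p}2$ and $\pi(0,1)=\pi(1,0)=\frac p2$. Let $a\in(0,\frac12)$ solve $2a(1-a)=p$. In Appendix C we evaluate $\Gamma(\pi)$ and obtain [4, Thm. 3 and Cor. 1].

**Theorem 3.** *For the DSBS, $\widetilde T_\infty(\pi)$, $T_\infty(\pi)$ and $T_{\rm Exact}(\pi)$ all equal*

$$-2H_2(a)-(1-2a)\log\frac{a^2+(1-a)^2}2-2a\log\big[a(1-a)\big].\tag{4}$$

*This value is strictly larger than $C_{\rm Wyner}(\pi)$.*

## IV. Concluding Remarks

Both directions of the coding theorem are statements about minorants. Achievability multiplies $n$ minorants of $\pi$ to get a minorant of $\pi^n$. The converse starts from the minorant of $\pi^n$ supplied by one value of the seed, and bounds it by a product of $n$ minorants of $\pi$, each allowed to depend on other coordinates.

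We have treated finite alphabets only, which is the setting of Theorems 1–3 of [4]. The separate extensions in [4] to countable and continuous sources are not addressed here.

## Appendix A: Proof of Theorem 1

### A. Proof of $T_\infty(\pi)\le\Gamma(\pi)$

**Lemma 2 (Sampling).** *Let $\mu$ be a distribution on a finite set $\mathcal Z$. Let $Q$ be a random distribution on $\mathcal Z$ such that $Q\le L\mu$ always and $\mathbb EQ\le c\mu$. For every integer $M\ge1$ and every $\lambda>0$, there are realizations $Q_1,\dots,Q_M$ of $Q$ with*

$$\frac1M\sum_{m=1}^MQ_m\le\left(c\,\frac{e^\lambda-1}\lambda+\frac{L\log|\mathcal Z|}{\lambda M}\right)\mu.$$

*Proof.* Take $M$ independent copies of $Q$. For $\xi\in[0,1]$, convexity gives $e^{\lambda\xi}\le1+(e^\lambda-1)\xi$. Hence

$$\mathbb E\sum_{z:\mu(z)>0}\exp\left(\lambda\sum_{m=1}^M\frac{Q_m(z)}{L\mu(z)}\right)\le|\mathcal Z|\left(1+\frac{(e^\lambda-1)c}L\right)^M\le|\mathcal Z|\,e^{M(e^\lambda-1)c/L}.$$

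For some outcome, the sum over $z$ is at most the right side, and then so is each of its terms. Take logarithms and multiply by $L/(\lambda M)$. Where $\mu(z)=0$, every $Q_m(z)$ is zero. ∎

*Thresholds.* Let $R>\Gamma(\pi)$, and fix a decomposition $(W,X,Y)$ of cost $\gamma<R$. For each $w$, Lemma 1 provides a minorant $(f_w,g_w)$ with $f_w,g_w\le1$ that gives equality in (3) for $P_{X|W=w}$ and $P_{Y|W=w}$. Put

$$\imath_1(w,x):=\log\frac{P(x|w)}{f_w(x)},\qquad \imath_2(w,y):=\log\frac{P(y|w)}{g_w(y)}.$$

The variables $\log\frac1{f_W(X)}$ and $\log\frac1{g_W(Y)}$ are nonnegative, and their means add up to $\gamma+H(X|W)+H(Y|W)<\infty$. So $\imath_1(W,X)$ and $\imath_2(W,Y)$ are integrable, with $\mathbb E\imath_1+\mathbb E\imath_2=\gamma$. Choose $r_1>\mathbb E\imath_1$ and $r_2>\mathbb E\imath_2$ such that $r:=r_1+r_2<R$.

Let $(W^n,X^n,Y^n)$ consist of $n$ independent copies of $(W,X,Y)$, and define

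$$\mathcal E:=\Big\{\sum_{i=1}^n\imath_1(W_i,X_i)\le nr_1\Big\}\cap\Big\{\sum_{i=1}^n\imath_2(W_i,Y_i)\le nr_2\Big\}.$$

By the weak law of large numbers, $\epsilon_n:=1-\mathbb P(\mathcal E)\to0$. Let

$$q(w^n):=\mathbb P(\mathcal E\mid W^n=w^n),\qquad\mathcal F:=\mathcal E\cap\{q(W^n)\ge\tfrac12\}.$$

Then $\mathbb P(\mathcal E\setminus\mathcal F)=\mathbb E[q\,1\{q<\frac12\}]\le\mathbb E[1-q]=\epsilon_n$. Hence $\mathbb P(\mathcal F)\ge1-2\epsilon_n$, which is positive for large $n$.

*The code.* When $q(w^n)\ge\frac12$, let $Q_{w^n}$ be the law of $(X^n,Y^n)$ given $W^n=w^n$ and $\mathcal E$. These laws have three properties.

1. $Q_{w^n}$ is the product of a distribution on $\mathcal X^n$ and a distribution on $\mathcal Y^n$. Indeed, given $w^n$, the two sequences are independent and $\mathcal E$ constrains them separately.

2. $Q_{w^n}\le2e^{nr}\pi^n$. Indeed, on its support,
$$Q_{w^n}(x^n,y^n)\le2P(x^n|w^n)P(y^n|w^n)\le2e^{nr}\prod_{i=1}^nf_{w_i}(x_i)g_{w_i}(y_i)\le2e^{nr}\pi^n(x^n,y^n).$$

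3. If $w^n$ is drawn from $P_{W^n|\mathcal F}$, the mean of $Q_{w^n}$ is $P_{X^nY^n|\mathcal F}$, which is at most $\pi^n/(1-2\epsilon_n)$.

Apply Lemma 2 with $\mu=\pi^n$, $L=2e^{nr}$, $c=1/(1-2\epsilon_n)$, $M=\lfloor e^{nR}\rfloor$ and $\lambda=1/n$. The result is a uniform mixture of $M$ product distributions, that is, a fixed-length $(n,R)$-code. Its output law $\widehat P_n$ satisfies

$$e^{D_\infty(\widehat P_n\|\pi^n)}\le\frac{n(e^{1/n}-1)}{1-2\epsilon_n}+\frac{2n^2e^{nr}\log(|\mathcal X||\mathcal Y|)}{\lfloor e^{nR}\rfloor}\longrightarrow1.$$

Thus $T_\infty(\pi)\le R$. Since $R>\Gamma(\pi)$ was arbitrary,

$$T_\infty(\pi)\le\Gamma(\pi).\tag{5}$$

### B. Proof of $T_{\rm Exact}(\pi)\le T_\infty(\pi)$

This is the splitting argument of [2]. We also record its effect on the cost, for use in Appendix B.

**Lemma 3 (Splitting).** *Let $(W,X,Y)$ be a Markov triple with $\theta:=e^{-D_\infty(P_{XY}\|\pi)}>0$. Then*

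$$G(\pi)\le\log2+H(W)+(1-\theta)\log(|\mathcal X||\mathcal Y|),\tag{6}$$

$$\Gamma(\pi)\le\theta\,\gamma_\pi(W,X,Y)+(1-\theta)\log\frac1{\pi_{\min}}.\tag{7}$$

*Proof.* Since $\theta P_{XY}\le\pi$, we can write $\pi=\theta P_{XY}+(1-\theta)P'$ for a distribution $P'$ whose support lies in that of $\pi$. Toss a coin with heads probability $\theta$. On heads, use the given triple. On tails, draw $(x,y)$ from $P'$ and output it.

This is a decomposition of $\pi$ whose common variable is the coin together with either $W$ or $(x,y)$. Its entropy gives (6). Each value $(x,y)$ has maximal cross-entropy $\log\frac1{\pi(x,y)}$ and zero conditional entropies, which gives (7). ∎

Take fixed-length $(n,R)$-codes with $d_n:=D_\infty(P_{X^nY^n}\|\pi^n)\to0$. Applying (6) to $\pi^n$ gives

$$\tfrac1nG(\pi^n)\le\tfrac1n\log2+R+(1-e^{-d_n})\log(|\mathcal X||\mathcal Y|)\longrightarrow R.$$

By (1), $T_{\rm Exact}(\pi)\le T_\infty(\pi)$.

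### C. Completion of the Proof

First, $T_\infty(\pi)\le\frac1k\Gamma(\pi^k)$ for every $k$. To see this, apply (5) to $\pi^k$, use the resulting codes at blocklength $\lceil n/k\rceil$, and delete the surplus coordinates. Deletion preserves conditional independence and does not increase $D_\infty$.

Second, $\Gamma\le G$ for every source, as observed in [6]. In any decomposition, $f_w=P(w)P_{X|W=w}$ and $g_w=P_{Y|W=w}$ form a minorant, so (3) bounds the cost by $H(W)$.

Therefore

$$T_\infty(\pi)\le\liminf_{k\to\infty}\frac{\Gamma(\pi^k)}k\le\limsup_{k\to\infty}\frac{\Gamma(\pi^k)}k\le\lim_{k\to\infty}\frac{G(\pi^k)}k=T_{\rm Exact}(\pi)\le T_\infty(\pi),$$

and equality holds throughout. ∎

## Appendix B: Proof of Theorem 2

By Theorem 1 and (5), we have $\widetilde T_\infty\le T_\infty=T_{\rm Exact}\le\Gamma$. It remains to prove $\Gamma\le\widetilde T_\infty$.

### A. Single-letterization

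**Lemma 4 (Telescoping).** *Let $(V,X^n,Y^n)$ be a Markov triple with $V$ finitely valued and $d:=D_\infty(P_{X^nY^n}\|\pi^n)<\infty$. Put $U_i:=(V,X^{i-1},Y_{i+1}^n)$. Then each $(U_i,X_i,Y_i)$ is a Markov triple, and*

$$\sum_{i=1}^n\gamma_\pi(U_i,X_i,Y_i)\le H(V)+d.$$

*Proof.* Given $U_i$, the variables $X_i$ and $Y_i$ are independent, with laws $P_{X_i|VX^{i-1}}$ and $P_{Y_i|VY_{i+1}^n}$. The chain rule, applied forward to $X^n$ and backward to $Y^n$, gives

$$\sum_{i=1}^n\big[H(X_i|U_i)+H(Y_i|U_i)\big]=H(X^nY^n|V).\tag{8}$$

Let $A_v$ and $B_v$ be the supports of $P_{X^n|V=v}$ and $P_{Y^n|V=v}$. By the definition of $d$,

$$P(v)P(x^n|v)P(y^n|v)\le e^d\pi^n(x^n,y^n).\tag{9}$$

In particular, $\pi^n>0$ on $A_v\times B_v$. For $(x^n,y^n)\in A_v\times B_v$ and $0\le i\le n$, we may therefore define

$$K_i=K_i(v,x^i,y_{i+1}^n):=\max_{\tilde x^n\in A_v:\ \tilde x^i=x^i}\ \frac{P(\tilde x^n|v)}{\prod_{j>i}\pi(\tilde x_j,y_j)}\in(0,\infty).$$

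Restricting the maximum in $K_{i-1}$ to $\tilde x_i=x_i$ shows that

$$\frac{K_i}{K_{i-1}}\le\pi(x_i,y_i).\tag{10}$$

Also $K_n=P(x^n|v)$, while (9) gives $K_0\le e^d/\big(P(v)P(y^n|v)\big)$. Hence

$$\frac{K_0}{K_n}\le\frac{e^d}{P(v,x^n,y^n)}.\tag{11}$$

Now fix a value of $U_i$. Then $K_i$ is a function of $x_i$ alone, and $1/K_{i-1}$ is a function of $y_i$ alone. By conditional independence, (10) holds for all $x_i$ and $y_i$ in their conditional supports. These two functions, extended by zero, thus form a minorant of $\pi$.

Apply (3) to this minorant, average over $U_i$, and sum over $i$. By (8) and (11),

$$\sum_{i=1}^n\gamma_\pi(U_i,X_i,Y_i)+H(X^nY^n|V)\le\sum_{i=1}^n\mathbb E\log\frac{K_{i-1}}{K_i}=\mathbb E\log\frac{K_0}{K_n}\le d+H(VX^nY^n).$$

Subtracting $H(X^nY^n|V)$ finishes the proof. ∎

### B. Correcting the Marginal

Take fixed-length $(n,R)$-codes with $d_n:=D_\infty(P_{X^nY^n}\|\pi^n)=o(n)$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of the code. By Lemma 4, the Markov triple $((J,U_J),X_J,Y_J)$ costs at most $R+d_n/n$.

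Let $\bar P_n$ be the law of $(X_J,Y_J)$. Since $H(X^nY^n)\le nH(\bar P_n)$, the relative entropies satisfy

$$D(\bar P_n\|\pi)\le\tfrac1nD(P_{X^nY^n}\|\pi^n)\le\frac{d_n}n\longrightarrow0.$$

So $\bar P_n\to\pi$ by Pinsker's inequality, and for large $n$ the support of $\bar P_n$ lies in that of $\pi$. As the alphabet is finite, $\theta_n:=e^{-D_\infty(\bar P_n\|\pi)}\to1$. Now (7) gives

$$\Gamma(\pi)\le\theta_n\Big(R+\frac{d_n}n\Big)+(1-\theta_n)\log\frac1{\pi_{\min}}\longrightarrow R.$$

Hence $\Gamma(\pi)\le\widetilde T_\infty(\pi)$. ∎

## Appendix C: Proof of Theorem 3

By Theorem 2, the three rates equal $\Gamma(\pi)$. We evaluate it by the concavity argument of [1] and [4]. Put

$$\rho:=1-2p=(1-2a)^2,\qquad\kappa:=\log\frac{1-p}p=\log\frac{1+\rho}{1-\rho}>0,$$

and let $h(z):=H_2(\frac{1-z}2)$, which is even and concave on $[-1,1]$.

*Lower bound.* Given a decomposition, define the random variables

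$$s:=\mathbb E[(-1)^X|W],\qquad t:=\mathbb E[(-1)^Y|W],\qquad m:=\frac{|s+t|}2.$$

Conditional independence gives $\mathbb Em^2\ge\mathbb E[st]=\rho$.

Every coupling $Q$ of the two conditional laws has $Q(0,0)-Q(1,1)=\frac{s+t}2$. The smaller of these two entries can be made zero by moving equal masses from the diagonal cells to the off-diagonal cells. So the least possible value of $Q(X=Y)$ is $m$. Since $\log\frac1{\pi(x,y)}=\log\frac2p-\kappa1\{x=y\}$, we get

$$\gamma_\pi(W,X,Y)=\log\frac2p-\mathbb E\big[\kappa m+h(s)+h(t)\big]\ge\log\frac2p-\mathbb E\phi(m),\tag{12}$$

where $\phi(z):=\kappa z+2h(z)$.

We have $\phi'(z)=\kappa-\log\frac{1+z}{1-z}$, so $\phi$ decreases on $[\rho,1]$. Moreover,

$$\frac{\phi'(z)}z=\frac\kappa z-2\sum_{k\ge0}\frac{z^{2k}}{2k+1}$$

decreases on $(0,1)$, so $z\mapsto\phi(\sqrt z)$ is concave on $[0,1]$. Jensen's inequality and $\sqrt{\mathbb Em^2}\ge\sqrt\rho\ge\rho$ now give

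$$\mathbb E\phi(m)\le\phi\big(\sqrt{\mathbb Em^2}\big)\le\phi(\sqrt\rho).\tag{13}$$

*Upper bound.* Let $W$ be a fair bit, and obtain $X$ and $Y$ by flipping it independently with probability $a$. This is a decomposition of $\pi$ with $s=t=\pm\sqrt\rho$, so (12) and (13) are equalities. Therefore

$$\Gamma(\pi)=\log\frac2p-(1-2a)\kappa-2H_2(a),$$

which is (4).

*Strict inequality.* The same decomposition has $I(XY;W)=\log\frac2p-(1-p)\kappa-2H_2(a)$. Hence

$$\Gamma(\pi)-C_{\rm Wyner}(\pi)\ge(2a-p)\kappa=2a^2\kappa>0.\qquad∎$$
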